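\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{A short proof of the sharp bound for the number of spanning trees in $C_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q\ge2$ be an integer. Xu, Dong and Xu recently bounded the number of spanning trees of a connected $C_4$-free graph of order $q^2+q+1$ in terms of its number of edges, and showed that their bound is attained exactly by the polarity graphs. This settled a conjecture of London for all prime powers $q$ other than $7,9,11,13$. In this article, we give a short proof of their theorem, including the case of equality. One application of the Cauchy--Schwarz inequality bounds each diagonal entry of $(L+tI)^{-1}$, where $L$ is the Laplacian matrix and $t>0$. The theorem follows by summing over the vertices and integrating over $t$.
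\end{abstract}

\noindent{\bf Keywords:} spanning trees, $C_4$-free graphs, polarity graphs, Laplacian matrix, resolvent\\

\noindent{\bf 2020 Mathematics Subject Classification:} 05C30, 05C35, 05C50, 51E20

\section{Introduction}

We consider only finite simple graphs. A graph $G$ has vertex set $V(G)$, edge set $E(G)$, $e(G)$ edges and $\tau(G)$ spanning trees. The neighborhood and the degree of a vertex $v$ are written $N(v)$ and $d_v$. We call $G$ {\it $C_4$-free} if it has no cycle of length four, or equivalently, if no two distinct vertices have two common neighbors. The largest number of edges in such a graph of order $n$ is the {\it Tur\'an number} $\ex(n,C_4)$.

The classical dense $C_4$-free graphs come from finite geometry. In a {\it projective plane}, any two points lie on exactly one line, any two lines share exactly one point, and some four points have no three on a line. The plane has {\it order} $q$ if its lines have $q+1$ points each, and it then has $q^2+q+1$ points. A {\it polarity} is an involution $\varphi$ that exchanges points with lines in such a way that $u\in\varphi(v)$ if and only if $v\in\varphi(u)$, for all points $u,v$. Joining distinct points $u,v$ whenever $u\in\varphi(v)$ produces the {\it polarity graph} $G(\varphi)$, which is connected and $C_4$-free. The points $v$ with $v\in\varphi(v)$ are {\it absolute}, and $G(\varphi)$ is {\it orthogonal} when there are exactly $q+1$ of them.

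For every prime power $q$, Brown \cite{Brown} and Erd\H{o}s, R\'enyi and S\'os \cite{ERS} constructed an orthogonal polarity graph with $q^2+q+1$ vertices and $\frac12q(q+1)^2$ edges. F\"uredi showed that this number of edges cannot be exceeded, except possibly for a few small $q$. We quote his result in the form given in \cite[Theorem~1.1]{HMY}.

\begin{theorem}[{\cite{Furedi1983,Furedi1996}}]\label{thm:Furedi}
We have $\ex(q^2+q+1,C_4)\le\frac12q(q+1)^2$ for all integers $q\ge2$ other than $7,9,11,13$.
\end{theorem}

London \cite{London} posed the analogous problem for spanning trees. He computed $\tau(G)$ for all polarity graphs, found the value $n^{(n-3)/2}$ for the orthogonal ones on $n$ vertices, and proposed the following.

\begin{conjecture}[{\cite{London}}]\label{conj:London}
If $n=q^2+q+1$ for a prime power $q$, then the largest number of spanning trees in a $C_4$-free graph of order $n$ is $n^{(n-3)/2}$, and only the orthogonal polarity graphs attain it.
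\end{conjecture}

Xu, Dong and Xu \cite{XDX} obtained a sharp bound that takes the number of edges into account. As in their paper, we fix an integer $q\ge2$ and write
\begin{equation}\label{eq:constants}
n=q^2+q+1,\qquad m_q=\frac12q(q+1)^2,\qquad
A_q=\frac1{2\sqrt q}\ln\frac{q+1+\sqrt q}{q+1-\sqrt q}.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.4]{XDX}}]\label{thm:main}
For each integer $q\ge2$, every connected $C_4$-free graph $G$ of order $n=q^2+q+1$ satisfies
\begin{equation}\label{eq:main}
\tau(G)\le n^{(n-3)/2}\exp\bigl(-2A_q(m_q-e(G))\bigr).
\end{equation}
The two sides are equal exactly when $G$ is a polarity graph of a projective plane of order $q$.
\end{theorem}

With Theorem~\ref{thm:Furedi}, this settles all but four cases of the conjecture.

\begin{corollary}[{\cite[Corollaries~1.5--1.7]{XDX}}]\label{cor:main}
In Theorem~\ref{thm:main}, assume further that $e(G)\le m_q$ or that $q\notin\{7,9,11,13\}$. Then $\tau(G)\le n^{(n-3)/2}$, with equality exactly for the orthogonal polarity graphs. In particular, Conjecture~\ref{conj:London} is true for all prime powers $q\notin\{7,9,11,13\}$.
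\end{corollary}

The proof in \cite{XDX}, which is the only earlier proof we know, bounds the logarithm by a cubic Hermite interpolant and estimates three spectral moments. Vertices of large degree then contribute error terms of the wrong sign. These are absorbed by means of a convex truncation of the interpolation error, Jensen's inequality and a series of explicit estimates in one variable.

Our purpose is to prove Theorem~\ref{thm:main} without any of these steps. We work with the matrix $(L+tI)^{-1}$, where $L$ is the Laplacian matrix and $t>0$, and bound its diagonal entry at a vertex $v$ by testing against a vector with three values (Lemma~\ref{lem:local}). A single calculation covers all degrees, and the only numerical fact it needs is that $(d-q)(d-q-1)\ge0$ for every integer $d$.

The general tools behind this argument are known. Lyons \cite[Section~3]{Lyons} expressed tree entropy as an integral of the diagonal entries of $(L+tI)^{-1}$, viewed as effective resistances, and compared graphs through Rayleigh's monotonicity principle. Our test vector is an algebraic form of Rayleigh's shorting method \cite[Section~2.2]{DS}. The new point is that shorting each neighborhood in a $C_4$-free graph gives estimates that add up to exactly \eqref{eq:main}. To recognize the extremal graphs we use the same incidence matrix identity as \cite{London,XDX}, and we include its proof.

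\section{Preliminaries}

Let $G$ be a connected graph of order $n$. We write $I$ and $J$ for the $n\times n$ identity and all-ones matrices, and $\mathrm j$ for the all-ones vector. The {\it Laplacian matrix} $L$ of $G$ has diagonal entries $L_{vv}=d_v$. For $u\ne v$, the entry $L_{uv}$ is $-1$ if $uv\in E(G)$ and $0$ otherwise. Thus $L\mathrm j=0$ and
\begin{equation}\label{eq:form}
x^{\top}Lx=\sum_{uv\in E(G)}(x_u-x_v)^2\qquad(x\in\mathbb R^{V(G)}).
\end{equation}
Let $\lambda_1,\ldots,\lambda_{n-1}$ be the eigenvalues of $L$ on $\mathrm j^{\perp}$. They are positive because $G$ is connected. The following classical result is the only one that we quote in proving Theorem~\ref{thm:main}.

\begin{theorem}[Matrix-Tree Theorem; see {\cite[Section~1.3]{BH}}]\label{thm:MTT}
With the above notation, $n\tau(G)=\lambda_1\lambda_2\cdots\lambda_{n-1}$.
\end{theorem}

If $M$ is a real symmetric positive definite matrix, then for every real vector $x$ and every index $v$,
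\begin{equation}\label{eq:CS}
x_v^2\le(M^{-1})_{vv}\cdot x^{\top}Mx.
\end{equation}
This is the Cauchy--Schwarz inequality for the inner product $\langle y,z\rangle=y^{\top}Mz$, applied to $x$ and the $v$-th column of $M^{-1}$.

Finally, with $q$ and $n$ as in \eqref{eq:constants}, put
\[
\alpha=q+1-\sqrt q,\qquad\beta=q+1+\sqrt q.
\]
These numbers are positive, and they satisfy $\alpha+\beta=2q+2$ and $\alpha\beta=n$.

\section{Polarity graphs}

The lemma in this section is needed only for the case of equality. Its two directions are essentially contained in \cite[Section~2]{London} and \cite[Sections~3 and~5]{XDX}.

\begin{lemma}\label{lem:polarity}
A connected graph $G$ of order $n=q^2+q+1$ is a polarity graph of a projective plane of order $q$ if and only if
\begin{enumerate}
\item[\rm(i)] $d_v\in\{q,q+1\}$ for every vertex $v$, and
\item[\rm(ii)] $\lambda_i\in\{\alpha,\beta\}$ for $1\le i\le n-1$.
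\end{enumerate}
\end{lemma}

\begin{proof}
The symmetric matrix $Q=(q+1)I-L$ has row sums $q+1$ and agrees with the adjacency matrix of $G$ off the diagonal. Condition (i) says that $Q$ is a $0$--$1$ matrix. Condition (ii) says that
\begin{equation}\label{eq:Q}
Q^2=qI+J.
\end{equation}
Indeed, both sides send $\mathrm j$ to $(q+1)^2\mathrm j$, while on $\mathrm j^{\perp}$ the matrix $J$ vanishes and $Q^2$ has the eigenvalues $(q+1-\lambda_i)^2$.

Let $G=G(\varphi)$. The symmetric $0$--$1$ matrix of the relation $u\in\varphi(v)$ has the same off-diagonal entries and row sums as $Q$, so it equals $Q$. Hence (i) holds, and $(Q^2)_{uv}=|\varphi(u)\cap\varphi(v)|$ gives \eqref{eq:Q}.

Conversely, assume (i) and (ii). Take the vertices as points and the sets $\ell_v=\{u:Q_{uv}=1\}$ as lines. By symmetry, $(Q^2)_{uv}$ equals both $|\ell_u\cap\ell_v|$ and the number of $w$ with $u,v\in\ell_w$. So by \eqref{eq:Q}, every line has $q+1$ points, the lines $\ell_u$ and $\ell_v$ share exactly one point when $u\ne v$, and any two points lie on exactly one line. As $q\ge2$, we can take two lines and choose on each of them two points other than their intersection. No three of these four points are collinear. We therefore have a projective plane of order $q$. Since $Q$ is symmetric, the involution $v\leftrightarrow\ell_v$ is a polarity, and its polarity graph is $G$.
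\end{proof}

\section{An auxiliary inequality}

The absence of $4$-cycles enters the proof only through the next lemma.

\begin{lemma}\label{lem:local}
Let $G$ be a connected $C_4$-free graph of order $n=q^2+q+1$. For every vertex $v$ and every real $t>0$,
\begin{equation}\label{eq:local}
1-t\bigl((L+tI)^{-1}\bigr)_{vv}\le\frac{n-1+td_v}{(t+\alpha)(t+\beta)},
\end{equation}
and the inequality is strict if $d_v\notin\{q,q+1\}$.
\end{lemma}

\begin{proof}
Write $M=L+tI$, $d=d_v\ge1$ and $W=V(G)\setminus(N(v)\cup\{v\})$. Put
\[
s=t+\frac{n-1}{d},\qquad c=1+t+ts,
\]
and note that $ds=n-1+td=d(1+t)+|W|$. Define a vector $x$ by
\[
x_u=\begin{cases}
c,&\text{if }u=v,\\
1+t,&\text{if }u\in N(v),\\
1,&\text{if }u\in W.
\end{cases}
\]
Only two kinds of edges contribute to \eqref{eq:form}. Each of the $d$ edges at $v$ contributes $t^2s^2$, and each edge between $N(v)$ and $W$ contributes $t^2$. There are at most $|W|$ edges of the second kind, since a vertex of $W$ with two neighbors in $N(v)$ would lie on a $4$-cycle through $v$. Therefore
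\begin{align*}
\frac1t\,x^{\top}Mx=x^{\top}x+\frac1t\,x^{\top}Lx
&\le c^2+d(1+t)^2+|W|+tds^2+t|W|\\
&=c^2+(1+t)ds+tds^2\\
&=c(c+ds).
\end{align*}
Now \eqref{eq:CS} gives $t(M^{-1})_{vv}\ge c/(c+ds)$, that is,
\begin{equation}\label{eq:general}
1-t(M^{-1})_{vv}\le\frac{ds}{c+ds}
=\frac{n-1+td}{t^2+\bigl(d+1+\frac{n-1}{d}\bigr)t+n}.
\end{equation}
Since $n-1=q(q+1)$ and $(t+\alpha)(t+\beta)=t^2+(2q+2)t+n$, the last denominator equals
\[
(t+\alpha)(t+\beta)+\frac{(d-q)(d-q-1)}{d}\,t.
\]
As $d$ is an integer, the second term is zero for $d\in\{q,q+1\}$ and positive otherwise. Both assertions follow.
\end{proof}

The choice of $x$ has an electrical explanation. Regard the edges as unit conductances, join every vertex to the ground by a conductance $t$, and short the vertices of $N(v)$ together. If every vertex of $W$ has a neighbor in $N(v)$, then $x$ is the potential produced by a suitable current entering at $v$.

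\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ and $b$ be the real numbers determined by
\begin{equation}\label{eq:ab}
a+b=n-1,\qquad a\alpha+b\beta=2e(G).
\end{equation}
Their signs will play no role. Put $h=m_q-e(G)$. Since $(n-1)(q+1)=2m_q$, we have $a=\frac{n-1}2+\frac h{\sqrt q}$ and $b=\frac{n-1}2-\frac h{\sqrt q}$. Hence
\[
\alpha^a\beta^b=n^{(n-1)/2}(\alpha/\beta)^{h/\sqrt q}=n^{(n-1)/2}\exp(-2A_qh).
\]
Consider the continuous function
\[
f(t)=\sum_{i=1}^{n-1}\ln(t+\lambda_i)-a\ln(t+\alpha)-b\ln(t+\beta)\qquad(t\ge0).
\]
By Theorem~\ref{thm:MTT}, inequality \eqref{eq:main} says that $f(0)\le0$, and equality in \eqref{eq:main} says that $f(0)=0$.

Let $t>0$, and sum \eqref{eq:local} over all vertices. The left-hand sides add up to $n-t\tr\bigl((L+tI)^{-1}\bigr)=\sum_{i=1}^{n-1}\lambda_i/(t+\lambda_i)$. Using \eqref{eq:ab} and $\alpha\beta=n$, we obtain
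\begin{equation}\label{eq:sum}
\sum_{i=1}^{n-1}\frac{\lambda_i}{t+\lambda_i}
\le\frac{n(n-1)+2e(G)\,t}{(t+\alpha)(t+\beta)}
=\frac{a\alpha}{t+\alpha}+\frac{b\beta}{t+\beta}.
\end{equation}
Because $a+b=n-1$, we have $f(t)\to0$ as $t\to\infty$, and
\[
tf'(t)=\frac{a\alpha}{t+\alpha}+\frac{b\beta}{t+\beta}-\sum_{i=1}^{n-1}\frac{\lambda_i}{t+\lambda_i}.
\]
By \eqref{eq:sum}, the function $f$ is non-decreasing on $[0,\infty)$. Thus $f(0)\le0$, which proves \eqref{eq:main}.

Suppose that $f(0)=0$. Then $f$ vanishes identically, so \eqref{eq:sum} is an equality for all $t>0$. This forces equality in \eqref{eq:local} at every vertex, and so all degrees lie in $\{q,q+1\}$. It also shows that the two sides of \eqref{eq:sum} are the same rational function of $t$. The left side has a pole at each $-\lambda_i$, as all its numerators are positive, whereas the right side has no pole outside $\{-\alpha,-\beta\}$. Hence every $\lambda_i$ lies in $\{\alpha,\beta\}$, and $G$ is a polarity graph by Lemma~\ref{lem:polarity}.

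Conversely, if $G$ is a polarity graph, then every $\lambda_i$ lies in $\{\alpha,\beta\}$ by Lemma~\ref{lem:polarity}. Since $\tr L=2e(G)$, the multiplicities of $\alpha$ and $\beta$ solve \eqref{eq:ab}. They are therefore $a$ and $b$, and $f(0)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By assumption or by Theorem~\ref{thm:Furedi}, we have $e(G)\le m_q$. As $A_q>0$, Theorem~\ref{thm:main} gives $\tau(G)\le n^{(n-3)/2}$, with equality exactly when $G$ is a polarity graph with $m_q$ edges. In a polarity graph the absolute points have degree $q$ and the other points have degree $q+1$. If there are $k$ absolute points, then
\[
2e(G)=n(q+1)-k=2m_q+(q+1-k),
\]
so $e(G)=m_q$ exactly when $G$ is orthogonal. The last assertion follows because orthogonal polarity graphs exist for all prime powers $q$, and $\tau$ vanishes on disconnected graphs.
\end{proof}

\section{Concluding remarks}

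The argument yields somewhat more than Theorem~\ref{thm:main}. First, it shows that $f(t)\le0$ for all $t\ge0$. Hence, under the hypotheses of the theorem,
\[
\det(L+tI)\le t\,(t+\alpha)^a(t+\beta)^b\qquad(t\ge0).
\]

Second, the derivation of \eqref{eq:general} does not use the special form of $n$. For an arbitrary integer $n\ge2$, let $\sigma$ be the minimum of $d+1+(n-1)/d$ over the positive integers $d$. Then $\sigma\ge1+2\sqrt{n-1}>2\sqrt n$, so the polynomial $z^2-\sigma z+n$ has two distinct positive roots. If we call them $\alpha$ and $\beta$, then \eqref{eq:general} again implies \eqref{eq:local}. With $a$ and $b$ defined by \eqref{eq:ab}, the proof that $f(0)\le0$ is unchanged, and
\[
\tau(G)\le\frac{\alpha^a\beta^b}{n}
\]
for every connected $C_4$-free graph $G$ of order $n$. For example, when $n=10$ and $e(G)=15$, the bound is $2^5\cdot5^4/10=2000$, which the Petersen graph attains.

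As in \cite{XDX}, Conjecture~\ref{conj:London} is left open for $q\in\{7,9,11,13\}$. By Corollary~\ref{cor:main}, a counterexample for one of these values would have more than $m_q$ edges.

\end{document}
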